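\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RK}{\mathrm{RK}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\R}{\mathbf R}
\newcommand{\LL}{\mathbf L}
\newcommand{\cc}{\mathfrak c}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\uf}{uf}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{On rigidity and definability in $(\beta\omega,\le_{\RK})$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it MSC 2020}: Primary 03E05, 54D80;
Secondary 03C20, 03D35, 03E50, 03H15, 54D35}

\begin{abstract}
Is an ultrafilter over $\omega$ determined, up to isomorphism, by its
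position in the Rudin--Keisler order? We show that it is whenever there
are more than $\cc$ Ramsey ultrafilters, in particular under $\CH$ or
$\MA$. The order then has no nontrivial automorphisms and, moreover, is
biinterpretable with third-order arithmetic. Thus $P$-points, the Fubini
product, and the Rudin--Frol\'{\i}k, Comfort, and Tukey orders are all
first-order definable from $\le_{\RK}$ alone. In $\ZFC$, we obtain
rigidity and biinterpretability for the order equipped with the Fubini
product, and we show that the first-order theory of the order itself is
undecidable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

The Rudin--Keisler order is the standard way of comparing ultrafilters
over $\omega$. Much of the work on its structure asks which
configurations occur in it. We ask how much it knows about the
ultrafilters themselves. We begin by recalling some earlier results.

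The order is defined on isomorphism types of ultrafilters. Each type has
at most $\cc$ predecessors, and any $\cc$ types have an upper bound
\cite{Rudin,CN}. Kunen found incomparable types \cite{Kunen72}, and
Shelah and M.\,E.~Rudin found an antichain of size $2^{\cc}$ \cite{SR}.
Simon \cite{Simon} obtained such an antichain consisting of the weak
$P$-points introduced by Kunen in \cite{Kunen78}; we shall rely on this
result. Booth used sums of ultrafilters to embed ultrapowers of
$(\omega,<)$ in the order \cite{Booth}. Chains of iterated sums were
studied further by Garc\'{\i}a-Ferreira \cite{GF} and Poliakov
\cite{Poliakov}. Poliakov and Saveliev \cite{PS}, answering a question
from the list of Hart and van Mill \cite{HvM}, embedded the lattices
$\mathscr P_\omega(2^{\cc})$ and $\mathscr P_{\omega_1}(\omega_1)$, and
so every finite partial order. Their key observation is that a weak
$P$-point below a Fubini product is below one of the factors.

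All this is provable in $\ZFC$. Under the continuum hypothesis $\CH$, or
Martin's axiom $\MA$, more is known. There are then $2^{\cc}$ minimal
nonprincipal types, those of Ramsey ultrafilters \cite{Blass70,Blass73},
and $\mathscr P(\omega)/\mathrm{fin}$ embeds already in the $P$-points
\cite{RS}.

The theorem of \cite{PS} decides all existential sentences about the
order. It is natural to ask next how complex the full first-order theory
is, which relations are definable, and whether there are nontrivial
automorphisms. Can an automorphism, for example, exchange two Ramsey
ultrafilters? The corresponding questions have shaped the study of the
Turing degrees. Their theory is undecidable \cite{Lachlan}, and indeed
equivalent to second-order arithmetic \cite{Simpson}. Slaman and Woodin
showed that their biinterpretability with second-order arithmetic is
equivalent to their rigidity (see \cite{Slaman}), a proof of which was
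recently announced in \cite{OpenAI}. The many-one degrees, by contrast,
have $2^{\cc}$ automorphisms (see \cite{Odifreddi}, Chapter~VI). To our
knowledge, none of the three questions has been answered for the
Rudin--Keisler order, even under $\CH$.

We prove that \emph{if there are more than $\cc$ Ramsey ultrafilters,
then the Rudin--Keisler order is rigid and biinterpretable, without
parameters, with third-order arithmetic} (Theorem~\ref{t: second}).
Hence an isomorphism-invariant relation between ultrafilters is
first-order definable from the order iff it is definable in third-order
arithmetic. In $\ZFC$ alone, we prove the same conclusions for the order
together with the Fubini product (Theorem~\ref{t: first}). Also in
$\ZFC$, the theory of the order itself is undecidable
(Corollary~\ref{c: undecidable}), and $\CH$ is equivalent to a
first-order sentence about the order (Corollary~\ref{c: CH}). We do not
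know whether $\ZFC$ proves the rigidity of the order without the product.

The proof has three steps. First, multiplication by an ultrafilter $p$
turns a suitable interval of the order into an interval which is exactly
its ultrapower by $p$ (Theorem~\ref{t: intervals}). Second, some lower
cone contains a definable copy of $\omega$ together with all its subsets
(Theorem~\ref{t: coding}), so that an ultrafilter can be read off from
the corresponding ultrapower of this cone. Third, Ramsey ultrafilters
allow us to define enough products from the order alone.

Several tools are borrowed. We view ultrafilters as finitely generated
models of arithmetic, following Blass \cite{Blass70} and Puritz
\cite{Puritz}. The use of sums and products of Simon's weak $P$-points
comes from \cite{PS}, and Theorem~\ref{t: intervals} descends from the
embeddings in \cite{Booth}. The elimination of parameters in
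Lemma~\ref{l: parameters} follows the argument of Slaman and Woodin.

\section{Definitions}\label{sec: def}

This section fixes the notation and states the known facts that we use.

\subsection*{Types}

For $p\in\beta\omega$ and $f:\omega\to\omega$, let
$f(p):=\{A:f^{-1}[A]\in p\}$. We write $q\le p$, omitting the subscript
$\RK$, iff $q=f(p)$ for some $f$. Two ultrafilters are below each other
iff they differ by a permutation of $\omega$, and the resulting classes
are the \emph{types}. Let $\R$ be the partially ordered set of types.
Its least element $0$ is the type of principal ultrafilters, and $[x,y]$
denotes the interval $\{t\in\R:x\le t\le y\}$. We usually denote an
ultrafilter and its type by the same Latin letter. Every lower cone
$[0,y]$ has at most $\cc$ elements, and every set of at most $\cc$ types
is bounded above. If $f(p)=p$, then $f$ is the identity on a member of
$p$. For these facts see \cite{CN}, \S\S\,9--10.

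\subsection*{Sums and products}

Tuples of natural numbers are identified with their numerical codes. We
write $\forall^p i$ for ``for $p$-almost all $i$''. The \emph{sum} of
ultrafilters $t_i$ along $p$ is
$$
\sum_{i\to p}t_i:=
\{S\subseteq\omega^2:\forall^p i\ \forall^{t_i}j\ (i,j)\in S\}.
$$
If all $t_i$ equal $q$, this is the \emph{Fubini product} $p\otimes q$,
which we abbreviate to $pq$. Choosing a separating set in each column,
we see that, as ultrafilters,
\begin{equation}\label{e: sums}
\sum_{i\to p}t_i=\sum_{i\to p}t'_i
\quad\text{iff}\quad \forall^p i\ \ t_i=t'_i .
\end{equation}
A sum is monotone in the $t_i$, and it lies above $p$ and above any type
that is below almost all $t_i$. Also
$(\sum_{i\to p}t_i)\,q=\sum_{i\to p}(t_iq)$. The product is associative
and monotone in both arguments, so $(\R,\le,\otimes)$ is an ordered
monoid with unit $0$.

\subsection*{Nonstandard numbers}

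Equip $\omega$ with all finitary functions and relations, and fix a
$\cc^+$-saturated elementary extension of this structure. Its elements
are denoted by Greek letters, and those outside $\omega$ are called
\emph{infinite}. Let
$$
\uf(\alpha):=\{A\subseteq\omega:\alpha\in{}^*\!A\},
\qquad
\gen\alpha:=\{f(\alpha):f\in\omega^\omega\},
$$
and let $\tp(\alpha)$ be the type of $\uf(\alpha)$. We call $\alpha$ a
\emph{copy} of this type. Every ultrafilter has the form $\uf(\alpha)$.
The set $\gen\alpha$ is an elementary submodel, which depends, up to
isomorphism, only on $\tp(\alpha)$. The ultrafilters below $\uf(\alpha)$
are exactly the $\uf(\beta)$ with $\beta\in\gen\alpha$. For such
$\beta$, the fact about $f(p)=p$ gives
\begin{equation}\label{e: fixed}
\uf(\beta)=\uf(\alpha)\ \Rightarrow\ \beta=\alpha,
\qquad
\tp(\beta)=\tp(\alpha)\ \Rightarrow\ \gen\beta=\gen\alpha .
\end{equation}

Write $\alpha\ll\beta$ iff
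$\uf(\alpha,\beta)=\uf(\alpha)\otimes\uf(\beta)$. This relation passes
to elements of $\gen\alpha$ and $\gen\beta$. By a theorem of Puritz
(\cite{Puritz}, Theorem~3.4; see also \cite{DiNasso}),
$$
\alpha\ll\beta\quad\text{iff}\quad
\text{every infinite element of $\gen\beta$ is greater than $\alpha$.}
$$
We use the following consequences without comment. If
$\alpha'\le\alpha\ll\beta$, then $\alpha'\ll\beta$. In particular,
$\alpha\ll\beta\ll\gamma$ implies $\alpha\ll\gamma$ when $\beta$ is
infinite. If $\alpha\ll\gamma$ and $\beta\ll\gamma$, then
$(\alpha,\beta)\ll\gamma$, because the code of a pair is bounded by a
function of its larger entry. Hence a tuple with $\alpha_i\ll\alpha_j$
for all $i<j$ realizes the product of the $\uf(\alpha_i)$; we call it a
\emph{tensor tuple}. Finally, if $\alpha\ll\beta$ and $\alpha$ is
infinite, then $\alpha\notin\gen\beta$. By \eqref{e: fixed}, this yields
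$qp\not\le p$ for all $q\ne0$.

\subsection*{Weak $P$-points and atoms}

A nonprincipal ultrafilter is a \emph{weak $P$-point} iff it is not in
the closure of any countable set of other nonprincipal ultrafilters. By
Simon's theorem \cite{Simon}, we can fix a set $\mathcal K$ of $2^{\cc}$
pairwise incomparable weak $P$-points.

An \emph{atom} is a minimal nonzero element of $\R$. The atoms are
exactly the types of Ramsey ultrafilters, which are $P$-points, and so
weak $P$-points (\cite{CN}, \S\,9). If $\rho$ is a copy of an atom, then
by \eqref{e: fixed} every infinite element of $\gen\rho$ generates
$\gen\rho$. Since a type consists of at most $\cc$ ultrafilters, there
are more than $\cc$ Ramsey ultrafilters iff no type is above all atoms.

\subsection*{Third-order arithmetic}

Let
$$
\mathcal A_3:=
(\omega,\mathscr P(\omega),\mathscr P(\mathscr P(\omega));+,\cdot,\in),
$$
and let $\mathcal S$ be $(\R,\le)$ or $(\R,\le,\otimes)$. Ultrafilters
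are objects of the third sort, so $\mathcal S$ has a natural
interpretation in $\mathcal A_3$.

A \emph{scheme} is a finite list of formulas of $\mathcal S$, with
parameters $\bar c$, intended to define two things. One is a structure
$\mathcal A(\bar c)$ in the language of $\mathcal A_3$, whose sorts are
sets of tuples modulo equivalence relations. The other is a relation
$\Gamma(\bar c)$ between its third sort and $\R$. The tuple $\bar c$ is
\emph{correct} iff $\mathcal A(\bar c)\cong\mathcal A_3$ and this
(unique) isomorphism turns $\Gamma(\bar c)$ into the map taking each
ultrafilter to its type.

We say that $\mathcal S$ is \emph{biinterpretable with $\mathcal A_3$
using parameters} iff some scheme has a correct tuple. It is
\emph{biinterpretable with $\mathcal A_3$} iff, in addition, the set of
correct tuples is definable without parameters. In the latter case
formulas can be translated in both directions. So a relation on $\R$ is
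definable in $\mathcal S$ without parameters iff the corresponding
relation on ultrafilters is so definable in $\mathcal A_3$. By Myhill's
theorem, the two first-order theories are then recursively isomorphic.

A structure is \emph{rigid} iff its only automorphism is the identity.

\section{Intervals that are ultrapowers}\label{sec: intervals}

In this section, we examine the model generated by a tensor tuple and
identify certain intervals of $\R$ with ultrapowers of other intervals.

Suppose $\alpha\ll\beta$ and $p=\uf(\alpha)$. The \emph{sections} of an
element $\gamma=f(\alpha,\beta)$ are the elements $\gamma_i:=f(i,\beta)$
of $\gen\beta$, for $i\in\omega$. Every sequence in $\gen\beta$ arises
in this way. By the definition of the product, a relation holds between
elements of $\gen{\alpha,\beta}$ iff it holds between their $i$th
sections for $p$-almost all $i$. The $i$th section of $\alpha$ is $i$,
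so
\begin{equation}\label{e: sections}
\uf(\alpha,\gamma)=\sum_{i\to p}\uf(\gamma_i).
\end{equation}
Item (iii) of the next lemma is a form of Theorem~1 of \cite{PS}.

\begin{lm}\label{l: sections}
Let $\alpha\ll\beta$ and $\gamma,\delta\in\gen{\alpha,\beta}$.
\begin{enumerate}
\item[(i)]
If almost all $\gamma_i$ are finite, then $\gamma\in\gen\alpha$.
Otherwise $\gamma$ exceeds all elements of $\gen\alpha$. Thus
$\gen\alpha$ is an initial segment of $\gen{\alpha,\beta}$.
\item[(ii)]
$\alpha\ll\gamma$ iff $\uf(\gamma_i)=\uf(\gamma)$ for almost all $i$. In
this case $\tp(\gamma)\le\tp(\beta)$.
\item[(iii)]
If $\gamma$ is a copy of a weak $P$-point, then $\gamma\in\gen\alpha$ or
$\alpha\ll\gamma$.
\item[(iv)]
If $\gamma\ll\delta$ and $\gamma\notin\gen\alpha$, then
$q\otimes\tp(\delta)\le\tp(\beta)$ for some $q\ne0$.
\end{enumerate}
\end{lm}

\begin{proof}
(i). In the first case there is $g\in\omega^\omega$ with $\gamma_i=g(i)$
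for almost all $i$, so $\gamma=g(\alpha)$. In the second case, for each
$g$ we have $\gamma_i>g(i)$ for almost all $i$, so $\gamma>g(\alpha)$.

(ii). Use \eqref{e: sums} and \eqref{e: sections}.

(iii). Otherwise, for almost all $i$, the ultrafilter $\uf(\gamma_i)$ is
nonprincipal and differs from $\uf(\gamma)$. Some $A\in\uf(\gamma)$
belongs to none of these countably many ultrafilters. Then almost all
$\gamma_i$ lie outside ${}^*\!A$, and so does $\gamma$, a contradiction.

(iv). By (i), $\alpha<\gamma$, so $(\alpha,\gamma)\ll\delta$. Therefore,
$$
\sum_{i\to p}\uf(\gamma_i,\delta_i)
=\uf(\alpha,\gamma,\delta)
=\uf(\alpha,\gamma)\otimes\uf(\delta)
=\sum_{i\to p}\bigl(\uf(\gamma_i)\otimes\uf(\delta)\bigr).
$$
By \eqref{e: sums} and (i), there is $i$ such that $\gamma_i$ is
infinite and $\uf(\gamma_i,\delta_i)=\uf(\gamma_i)\otimes\uf(\delta)$.
Take $q:=\tp(\gamma_i)$.
\end{proof}

The following cancellation laws are known (see \cite{Laflamme} and
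\cite{GF}, Theorem~2.26).

\begin{lm}\label{l: cancel}
If $pq\le pq'$, then $q\le q'$. If $pq\le p'q$, then $p\le p'$.
\end{lm}

\begin{proof}
Let $\alpha\ll\beta$ realize the larger product, and let
$\gamma\ll\delta$ realize $pq$ inside $\gen{\alpha,\beta}$. For the
first claim, if $\gamma\in\gen\alpha$, then $\gamma=\alpha$ by
\eqref{e: fixed} and Lemma~\ref{l: sections}(ii) applies to $\delta$;
otherwise Lemma~\ref{l: sections}(iv) applies. For the second claim,
$\gamma\notin\gen\alpha$ would give $q''q\le q$ with $q''\ne0$, which is
impossible.
\end{proof}

Given a tensor tuple $(\alpha_1,\ldots,\alpha_n)$, put $M_0:=\omega$ and
$M_j:=\gen{\alpha_1,\ldots,\alpha_j}$. By Lemma~\ref{l: sections}(i),
each $M_j$ is an initial segment of $M_n$. The \emph{level} of
$\gamma\in M_n$ is the least $j$ with $\gamma\in M_j$.

\begin{lm}\label{l: levels}
In this situation the following hold.
\begin{enumerate}
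\item[(i)]
If $i<j$, $\gamma\in M_j$, and no infinite element of $\gen\gamma$ lies
in $M_i$, then $\tp(\gamma)\le\tp(\alpha_{i+1})\cdots\tp(\alpha_j)$.
\item[(ii)]
If a copy $\gamma$ of a weak $P$-point has level $j$, then
$\tp(\gamma)\le\tp(\alpha_j)$. If these two types are equal, then
$\gen\gamma=\gen{\alpha_j}$.
\end{enumerate}
\end{lm}

\begin{proof}
(i). We have $(\alpha_1,\ldots,\alpha_i)\ll\gamma$. Apply
Lemma~\ref{l: sections}(ii).

(ii). Take sections with respect to
$(\alpha_1,\ldots,\alpha_{j-1})\ll\alpha_j$. By
Lemma~\ref{l: sections}(ii),(iii), almost all sections of $\gamma$ are
elements of $\gen{\alpha_j}$ realizing $\uf(\gamma)$. If the types are
equal, we may assume $\uf(\gamma)=\uf(\alpha_j)$, after applying a
permutation to $\gamma$. By \eqref{e: fixed}, almost all sections then
equal $\alpha_j$, so $\gamma=\alpha_j$.
\end{proof}

\begin{lm}\label{l: bottom}
Let $v$ be a weak $P$-point and $v\not\le w$.
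\begin{enumerate}
\item[(i)]
There is no $q\ne0$ with $qv\le vw$.
\item[(ii)]
If $v\le t\le vw$ and $v\not\le p$, then $t\le\sum_{i\to p}t_i$ iff
$t\le t_i$ for $p$-almost all $i$.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma~\ref{l: levels}(ii), in the model generated by a copy of $vw$,
every copy $\nu$ of $v$ generates an initial segment. An infinite
element $\ll\nu$ of this model would therefore belong to $\gen\nu$,
which is impossible. This proves (i).

In (ii), only the implication from left to right needs proof. Choose
$\alpha\ll\beta$ with $\uf(\alpha)=p$ and $\tp(\beta)$ above all $t_i$.
Choose $\varepsilon\in\gen{\alpha,\beta}$ with $\uf(\varepsilon_i)=t_i$,
and a copy $\gamma\in\gen{\alpha,\varepsilon}$ of $t$. By the preceding
paragraph, $\gen\gamma$ has an initial segment $\gen\nu$, where $\nu$ is
a copy of $v$. Since $v\not\le p$, Lemma~\ref{l: sections}(iii) gives
$\alpha\ll\nu$. So every infinite element of $\gen\gamma$ exceeds
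$\alpha$, that is, $\alpha\ll\gamma$. By Lemma~\ref{l: sections}(ii),
for almost all $i$ the section $\gamma_i\in\gen{\varepsilon_i}$ is a
copy of $t$.
\end{proof}

The case $w=0$ of (ii) recovers a fact from \cite{PS} which we use
freely from now on: a weak $P$-point below $\sum_{i\to p}t_i$ is below
$p$ or below some $t_i$. In particular, a weak $P$-point below a product
is below a factor.

We write $[x,y]^\omega/p$ for the ultrapower of the ordered set $[x,y]$
by $p$.

\begin{thm}\label{t: intervals}
Let $x\le y$, and let $p$ be an ultrafilter. Assume one of the
following:
\begin{enumerate}
\item[(a)]
there is no $q\ne0$ with $qx\le y$;
\item[(b)]
$x=0$, and $p$ has type $p'v$ for some $p'$ and some weak $P$-point
$v\not\le y$.
\end{enumerate}
Then the map $(t_i)_{i\in\omega}\mapsto\sum_{i\to p}t_i$ induces an
isomorphism
$$
[x,y]^\omega/p\ \cong\ [px,py],
$$
which takes the diagonal image of each $t\in[x,y]$ to $pt$.
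\end{thm}

\begin{proof}
The map is well defined on the ultrapower and monotone, takes values in
$[px,py]$, and acts on the diagonal as stated. Fix $\alpha\ll\beta$ with
$\uf(\alpha)=p$ and $\tp(\beta)=y$. We claim that, for
$\gamma,\delta\in\gen{\alpha,\beta}$,
\begin{equation}\label{e: unique}
\text{if }\gamma\ll\delta,\ \uf(\gamma)=p,\text{ and }\tp(\delta)=x,
\text{ then }\gamma=\alpha .
\end{equation}
By \eqref{e: fixed}, it suffices to show $\gamma\in\gen\alpha$. In case
(a) this is Lemma~\ref{l: sections}(iv). In case (b), write
$\gen\gamma=\gen{\gamma',\nu}$, where $\gamma'\ll\nu$ and $\nu$ is a
copy of $v$. As $v\not\le y$, Lemma~\ref{l: sections}(ii),(iii) gives
$\nu\in\gen\alpha$. Since $\gamma'<\nu$, also $\gamma'\in\gen\alpha$.
This proves \eqref{e: unique}.

To see that the map is onto, let $\varepsilon\in\gen{\alpha,\beta}$ and
$\tp(\varepsilon)\ge px$. By \eqref{e: unique}, the model
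$\gen\varepsilon$ contains $\alpha$ and a copy $\delta$ of $x$ with
$\alpha\ll\delta$. Hence
$$
\tp(\varepsilon)=\tp(\alpha,\varepsilon)
=\sum_{i\to p}\tp(\varepsilon_i),
$$
and $x=\tp(\delta_i)\le\tp(\varepsilon_i)\le y$ for almost all $i$.

Finally, let $\sum_{i\to p}t_i\le\sum_{i\to p}t'_i$, where all
$t_i,t'_i$ lie in $[x,y]$. Choose $\varepsilon'\in\gen{\alpha,\beta}$
with $\uf(\varepsilon'_i)=t'_i$, and then
$\gamma,\varepsilon\in\gen{\alpha,\varepsilon'}$ with
$\uf(\gamma,\varepsilon)=\sum_{i\to p}t_i$. Let $h:\omega^2\to\omega$ be
such that $h(i,\cdot)$ maps $t_i$ to $x$ for each $i$. The pair
$(\gamma,h(\gamma,\varepsilon))$ realizes $p\otimes x$, so
$\gamma=\alpha$ by \eqref{e: unique}. Now \eqref{e: sums} and
\eqref{e: sections} give $\uf(\varepsilon_i)=t_i$ for almost all $i$.
Also $\varepsilon_i\in\gen{\varepsilon'_i}$ for almost all $i$. Thus
$t_i\le t'_i$ for almost all $i$, and the map is an isomorphism.
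\end{proof}

\section{Coding of arithmetic in a lower cone}\label{sec: coding}

In this section, we define a copy of arithmetic using only the order. We
have no control over the lower cones of members of $\mathcal K$, which
may overlap in unknown ways. We get around this by placing the types to
be coded between two ``brackets'' $l$ and $m$.

\begin{lm}\label{l: brackets}
Let $l,m\in\mathcal K$ be distinct, and let $s_n$, $n\in\omega$, be
types none of which is above $l$ or above $m$. Then there are types
$c_1,\ldots,c_5$ such that $\bigcup_n[lm,\,ls_nm]$ is the set of all $t$
satisfying
\begin{equation}\label{e: formula}
c_1\le t\le c_2\ \wedge\
\exists t'\,(t\le t'\ \wedge\ c_3\le t'\le c_4\ \wedge\ c_5\not\le t').
\end{equation}
\end{lm}

\begin{proof}
Choose distinct $u,z,z'\in\mathcal K\setminus\{l,m\}$ that are not below
any $s_n$. Put
$$
s:=\sum_{k\to z'}s_0\cdots s_k,\qquad
b_k:=(ls_0mu)(ls_1mu)\cdots(ls_{k-1}mu),\qquad
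b:=\sum_{k\to z'}b_k .
$$
Then $s$ is above all $s_n$ but above neither $l$ nor $m$, and $b$ is
above all $b_k$ but not above $z$. Let
$$
c_1:=lm,\quad c_2:=lsm,\quad c_3:=\sum_{k\to z}u^k,\quad
c_4:=\sum_{k\to z}b_k,\quad c_5:=lum .
$$
By Theorem~\ref{t: intervals}(b) applied to $z$ and $[0,b]$, the types
in $[c_3,c_4]$ are exactly the sums $t'=\sum_{k\to z}t_k$ with
$u^k\le t_k\le b_k$. By Lemma~\ref{l: bottom}(ii) with $v=l$, a type
from $[c_1,c_2]\cup\{c_5\}$ is below such a sum iff it is below almost
all $t_k$. So it suffices to prove two statements about finite products.
\begin{enumerate}
\item[(A)]
If $n<k$, then some $t_k\in[u^k,b_k]$ is above $ls_nm$ and not above
$lum$.
\item[(B)]
If $t_k\in[u^k,b_k]$ is not above $lum$, and $t\le t_k$ lies in
$[lm,lsm]$, then $t\le ls_nm$ for some $n<k$.
\end{enumerate}

(A). Take $t_k:=u^n\,l\,s_n\,m\,u^{k-n}$ and realize it by a tensor
tuple. By Lemma~\ref{l: levels}(ii), copies of $l$ and of $m$ have the
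levels of the factors $l$ and $m$, respectively. A copy of $u$ lying
between them would have the level of one of the factors $l,s_n,m$. This
is impossible, since none of these is above $u$.

(B). Realize $b_k$ by a tensor tuple consisting of blocks
$(\lambda_n,\sigma_n,\mu_n,\eta_n)$, $n<k$, whose entries are copies of
$l,s_n,m,u$. In the model it generates, take a copy $\delta$ of $t_k$
and a copy $\gamma\in\gen\delta$ of $t$.

Apply Lemma~\ref{l: levels}(ii) first to the product $lsm$. There, any
submodel containing copies of $l$ and $m$ contains the first and the
last factor. As $lm\le t\le lsm$, it follows that $\gen\gamma$ contains
copies $\lambda\ll\mu$ of $l$ and $m$ such that $\gen\lambda$ is an
initial segment of $\gen\gamma$ and $\gen\mu$ is cofinal in
$\gen\gamma$.

Now apply Lemma~\ref{l: levels}(ii) to $b_k$. It gives $n\le n'<k$ with
$\gen\lambda=\gen{\lambda_n}$ and $\gen\mu=\gen{\mu_{n'}}$. It also
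shows that every copy of $u$ generates one of the $k$ models
$\gen{\eta_j}$. As $u^k\le t_k$, the model $\gen\delta$ contains a
tensor tuple of $k$ copies of $u$, and these generate distinct models.
Hence all $\eta_j$ belong to $\gen\delta$. If $n<n'$, the triple
$(\lambda_n,\eta_n,\mu_{n'})$ would witness $lum\le t_k$. So $n=n'$.

Thus every infinite element of $\gen\gamma$ has level between those of
$\lambda_n$ and $\mu_n$, inclusive. Lemma~\ref{l: levels}(i) now gives
$t\le ls_nm$.
\end{proof}

\begin{thm}\label{t: coding}
There are a type $W$ and distinct elements $e_n$, $n\in\omega$, of the
ordered set $\LL:=[0,W]$ with the following properties.
\begin{enumerate}
\item[(i)]
The set $N:=\{e_n:n\in\omega\}$, and the addition and multiplication
transferred to it from $\omega$, are definable in $\LL$ with parameters.
\item[(ii)]
Every subset of $\omega$ has the form $\tr(w):=\{n:e_n\le w\}$ for some
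$w\in\LL$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose distinct members $l,m,z$ and $v^a_n$ ($a<3$, $n\in\omega$) of
$\mathcal K$. For $a<3$ and nonempty $E\subseteq\omega^3$, put
$$
N^a:=\{l\,v^a_n\,m:n\in\omega\},\qquad
X_E:=\{l\,v^0_iv^1_jv^2_k\,m:(i,j,k)\in E\}.
$$
By Lemma~\ref{l: cancel}, an element of $X_E$ is above exactly the three
corresponding elements of $N^0\cup N^1\cup N^2$, and each of the
displayed sets is an antichain. So each is the set of maximal elements
of a union as in Lemma~\ref{l: brackets}, and is therefore definable
with parameters.

Let $e_n:=l\,v^0_n\,m$. When $E$ is the diagonal of $\omega^3$, the set
$X_E$ defines the natural bijections between $N^0,N^1,N^2$. Taking for
$E$ the graphs of addition and multiplication, we then define these
operations on $N=N^0$.

For $A\subseteq\omega$, let $w_{A,k}$ be the product, in increasing
order, of the $v^0_n$ with $n\in A\cap k$, and let
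$w_A:=\sum_{k\to z}w_{A,k}$. Then $v^0_n\le w_A$ iff $n\in A$. Hence
$\tr(l\,w_A\,m)=A$ by Lemma~\ref{l: cancel}. Also $w_A\le w_\omega$.

Let $W$ be above $l\,w_\omega\,m$ and the finitely many parameters used.
All quantifiers in our definitions are bounded by these parameters, so
the definitions have the same meaning in $\LL$ as in $\R$.
\end{proof}

\begin{cor}\label{c: undecidable}
The first-order theory of $(\R,\le)$ is undecidable.
\end{cor}

\begin{proof}
Let the parameters in Theorem~\ref{t: coding}(i), including $W$, vary.
Consider the arithmetical sentences that hold in every model of
Robinson's arithmetic so defined. They form a consistent, deductively
closed extension of Robinson's arithmetic, which is many-one reducible
to the theory of $(\R,\le)$. Every such extension is undecidable
\cite{TMR}.
\end{proof}

For the rest of the paper, fix $W$, $\LL$, $e_n$ as in
Theorem~\ref{t: coding}, and a formula $\varphi(t,\bar a)$ defining $N$
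in $\LL$. Call a type $P$ \emph{good} iff $P=pv$ for some $p$ and some
weak $P$-point $v\not\le W$. For good $P$, let $N_P$ be the set defined
in the ordered set $[P,PW]$ by $\varphi(t,P\bar a)$, where the
parameters are multiplied by $P$ entrywise. For $d\in N_P$, put
$$
U(P,d):=\{\tr(w):w\in\LL\text{ and }d\le Pw\}.
$$

\begin{lm}\label{l: decoding}
Let $P$ and $Q$ be ultrafilters.
\begin{enumerate}
\item[(i)]
If some isomorphism of $\LL^\omega/P$ onto $\LL^\omega/Q$ commutes with
the diagonal embeddings, then $P\le Q$.
\item[(ii)]
If $P$ is good, then the sets $U(P,d)$, $d\in N_P$, are exactly the
ultrafilters below $P$.
\end{enumerate}
\end{lm}

\begin{proof}
By \L o\'s's theorem, the elements of $\LL^\omega/P$ satisfying
$\varphi(t,\bar a)$ are the classes of the sequences
$(e_{f(i)})_{i\in\omega}$ with $f\in\omega^\omega$. Such a class is
below the diagonal image of $w$ iff $\tr(w)\in f(P)$. Since every subset
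of $\omega$ has the form $\tr(w)$, this and
Theorem~\ref{t: intervals}(b) give (ii).

In (i), the isomorphism takes the class of $(e_i)_{i\in\omega}$ to the
class of some $(e_{f(i)})_{i\in\omega}$. Then $\tr(w)\in P$ iff
$\tr(w)\in f(Q)$, for all $w\in\LL$. Thus $P=f(Q)$.
\end{proof}

\section{Rigidity of the ordered monoid $(\R,\le,\otimes)$}
\label{sec: first}

In this section, we obtain our first main result, which requires no
assumptions beyond $\ZFC$. In the next two lemmas, which serve both main
theorems, $\mathcal S$ is either $(\R,\le)$ or $(\R,\le,\otimes)$.

\begin{lm}\label{l: third order}
Let $\mathcal G$ be a cofinal subset of $\R$ consisting of good types.
Suppose that $\mathcal G$ and the map $(P,w)\mapsto Pw$ on
$\mathcal G\times\LL$ are definable in $\mathcal S$ with parameters.
Then $\mathcal A_3$ can be interpreted in $\mathcal S$ with parameters
so that the relation ``$U$ is an ultrafilter, $P\in\mathcal G$, and
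$U\le P$'' is definable with parameters.
\end{lm}

\begin{proof}
Represent numbers by elements of $N$, and let each $w\in\LL$ represent
the set $\tr(w)$. For the third sort we use Hausdorff's independent
family
$$
I_A:=\{(k,F):k\in\omega,\ F\subseteq\mathscr P(k),\ A\cap k\in F\},
\qquad A\subseteq\omega,
$$
transferred to $\omega$ by a recursive bijection. Let a pair $(P,d)$,
with $P\in\mathcal G$ and $d\in N_P$, represent
$$
X(P,d):=\{A\subseteq\omega:I_A\in U(P,d)\}.
$$
Membership in $U(P,d)$ is definable, and the map $A\mapsto I_A$ is
arithmetical. So membership in $X(P,d)$ is definable, and hence so is
the equality of represented objects.

By independence, for each $X\subseteq\mathscr P(\omega)$ there is an
ultrafilter $U$ with $X=\{A:I_A\in U\}$. As $\mathcal G$ is cofinal,
Lemma~\ref{l: decoding}(ii) shows that $U=U(P,d)$ for some pair. Thus
every $X$ is represented. By the same lemma, $X(P',d')$ is an
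ultrafilter below $P\in\mathcal G$ iff it equals $U(P,d)$ for some
$d\in N_P$, which is a definable condition.
\end{proof}

\begin{lm}\label{l: parameters}
If $\mathcal S$ is rigid and biinterpretable with $\mathcal A_3$ using
parameters, then it is biinterpretable with $\mathcal A_3$.
\end{lm}

\begin{proof}
Fix a scheme having a correct tuple. A family of $k$-tuples of
ultrafilters indexed by a subset of $\mathscr P(\omega)$ is coded by a
single object of the third sort. Using the correct tuple as part of the
parameters, we therefore get, for each $k$, one formula $\chi_k$ of
$\mathcal S$ whose instances define, possibly among other sets, all
subsets of $\R^k$ of size at most $\cc$. Consider the following
conditions on a tuple $\bar c$.
\begin{enumerate}
\item[(a)]
The scheme defines an extensional structure $\mathcal A(\bar c)$
satisfying Robinson's axioms and the induction axiom for objects of the
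second sort.
\item[(b)]
If an instance of the appropriate $\chi_k$ defines a set of
representatives of objects of the first (second) sort, then these
objects are exactly the members of some object of the second (third)
sort.
\item[(c)]
$\Gamma(\bar c)$ is a map on the ultrafilters of $\mathcal A(\bar c)$
which induces an isomorphism from $\mathcal S$, as interpreted in
$\mathcal A(\bar c)$, onto $\mathcal S$.
\end{enumerate}
They are expressed by one formula without further parameters, and every
correct tuple satisfies them.

Conversely, let $\bar c$ satisfy them. By (b), the standard numbers of
$\mathcal A(\bar c)$ form an object of the second sort, so by (a) all
its numbers are standard. By (b) again, the second sort is full. It has
size $\cc$, so by (b) the third sort is full too. Thus
$\mathcal A(\bar c)\cong\mathcal A_3$. By (c), $\Gamma(\bar c)$ is the
map taking ultrafilters to their types, followed by an automorphism of
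$\mathcal S$. Since $\mathcal S$ is rigid, $\bar c$ is correct.
\end{proof}

\begin{thm}[The First Main Theorem]\label{t: first}
The ordered monoid $(\R,\le,\otimes)$ is rigid and biinterpretable with
$\mathcal A_3$.
\end{thm}

\begin{proof}
Fix $x\in\mathcal K$ with $x\not\le W$, and put $y:=xW$. Let $\pi$ be an
automorphism, $p$ any type, and $q:=\pi(p)$. By
Lemma~\ref{l: bottom}(i), the pair $x,y$ satisfies condition (a) of
Theorem~\ref{t: intervals}. This condition mentions only $\le$ and
$\otimes$, so the pair $\pi(x),\pi(y)$ satisfies it too. We get a chain
of order isomorphisms
\begin{align*}
[px,py]\ &\cong\ [q\,\pi(x),\,q\,\pi(y)]
\ \cong\ [\pi(x),\pi(y)]^\omega/q\\
&\cong\ [x,y]^\omega/q\ \cong\ [qx,qy].
\end{align*}
The first is $\pi$, the third applies $\pi^{-1}$ coordinatewise, and the
other two come from Theorem~\ref{t: intervals}(a). Their composition
takes $pt$ to $qt$ for every $t\in[x,y]$. In particular, it takes $pxw$
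to $qxw$ for every $w\in\LL$.

By Theorem~\ref{t: intervals}(b), the two ends of the chain are
isomorphic to $\LL^\omega/px$ and $\LL^\omega/qx$, with $pxw$ and $qxw$
corresponding to the diagonal images of $w$. So
Lemma~\ref{l: decoding}(i) gives $px\le qx$, and Lemma~\ref{l: cancel}
gives $p\le\pi(p)$. Applying this to $\pi^{-1}$ and $\pi(p)$, we get
$\pi(p)\le p$. Hence $\pi$ is the identity.

Now apply Lemma~\ref{l: third order} to $\mathcal G:=\{px:p\in\R\}$. By
Lemma~\ref{l: cancel}, an ultrafilter $U$ is below $p$ iff
$U\otimes x\le px$. The ultrafilter $U\otimes x$ can be computed inside
the interpreted $\mathcal A_3$ from a parameter representing $x$. So the
relation $U\le p$ is definable with parameters, and so is the type of
$U$, being the least such $p$. It remains to use
Lemma~\ref{l: parameters}.
\end{proof}

\begin{cor}\label{c: monoid}
The theory of $(\R,\le,\otimes)$ is recursively isomorphic to true
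third-order arithmetic. The classes of $P$-points and weak $P$-points,
and the Rudin--Frol\'{\i}k, Rudin--Blass, Comfort, and Tukey preorders,
are definable in this structure without parameters.
\end{cor}

\begin{proof}
These notions are invariant under isomorphism. They are definable in
$\mathcal A_3$, where one can quantify over sets of at most $\cc$
ultrafilters and over maps between subsets of $\mathscr P(\omega)$. For
the Comfort preorder, use that $p$ is Comfort below $q$ iff $p$ lies in
the least subset of $\beta\omega$ that contains $\omega$ and is closed
under $q$-limits of sequences \cite{GF}; this set has size at most
$\cc$.
\end{proof}

\section{Rigidity of the order $(\R,\le)$}\label{sec: second}

In this section, we remove the product from the language. Atoms are weak
$P$-points that the order can recognize, and we show that it also
recognizes multiplication by them. The first lemma collects standard
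properties of Ramsey ultrafilters (compare \cite{Blass70,Puritz}).

\begin{lm}\label{l: atoms}
Let $\rho$ be a copy of an atom $r$.
\begin{enumerate}
\item[(i)]
If $\rho$ exceeds all elements of $\gen\alpha$, then $\alpha\ll\rho$.
\item[(ii)]
If $\alpha\ll\rho$ and $\gamma\in\gen{\alpha,\rho}\setminus\gen\alpha$,
then $\gen\gamma=\gen{\alpha',\rho}$ for some $\alpha'\in\gen\alpha$. In
particular, $p\le qr$ and $r\not\le p$ imply $p\le q$.
\item[(iii)]
If $\rho'$ is a copy of another atom, then $\rho\ll\rho'$ or
$\rho'\ll\rho$.
\end{enumerate}
\end{lm}

\begin{proof}
(i). If $\delta\in\gen\rho$ is infinite, then $\rho=g(\delta)$ for some
$g$. So $\delta\le\alpha$ would give
$\rho\le\max_{i\le\alpha}g(i)\in\gen\alpha$.

(ii). Write $\gamma=f(\alpha,\rho)$. We may assume that all sections
$\gamma_i$ are infinite. Each of them then generates $\gen\rho$, say
$g_i(\gamma_i)=\rho$. Let $h(i)$ be the least $j$ with
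$\gamma_j=\gamma_i$. By \eqref{e: fixed}, the ultrafilters
$\uf(\gamma_j)$, $j\in\ran h$, are distinct. They are weak $P$-points,
so none is in the closure of the others, and we can choose pairwise
disjoint sets $B_j\in\uf(\gamma_j)$, $j\in\ran h$. Let
$g(n):=(j,g_j(n))$ for $n\in B_j$, and define $g$ arbitrarily elsewhere.
For all $i$ we have
$$
g(\gamma_i)=(h(i),\rho)\quad\text{and}\quad f(h(i),\rho)=\gamma_i .
$$
Hence $g(\gamma)=(h(\alpha),\rho)$ and $f(h(\alpha),\rho)=\gamma$. Take
$\alpha':=h(\alpha)$.

(iii). Otherwise, by (i), there is a strictly increasing $g$ with
$g(0)>0$ such that $\rho\le g(\rho')$ and $\rho'\le g(\rho)$. Define $h$
by letting $h(n):=k$ when $g^k(0)\le n<g^{k+1}(0)$. Then $h$ is monotone
and unbounded, and $h(g(n))=h(n)+1$. So $h(\rho)$ and $h(\rho')$ are
infinite and differ by at most $1$. Thus $h(\rho)$ belongs to both
$\gen\rho$ and $\gen{\rho'}$ and generates both, contrary to the atoms
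being distinct.
\end{proof}

\begin{lm}\label{l: pair}
Let $r$ be an atom and $r\not\le p$. Then $t\in\{pr,rp\}$ iff the
following holds:
\begin{enumerate}
\item[$(*)$]
for every $P\ge p$ with $r\not\le P$, there is an upper bound $y$ of $P$
and $r$ such that $t$ is the least upper bound of $p$ and $r$ in
$[0,y]$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $P\ge p$ and $r\not\le P$. We first show that $pr$ is the least
upper bound of $p$ and $r$ in $[0,Pr]$. Realize $Pr$ by $\alpha\ll\rho$,
and let $\gamma\in\gen{\alpha,\rho}$ have type above $p$ and $r$. Then
$\gamma\notin\gen\alpha$, so $\rho\in\gen\gamma$ by
Lemma~\ref{l: atoms}(ii). By the same lemma, a copy
$\delta\in\gen\gamma$ of $p$ lies in $\gen\alpha$. So $\delta\ll\rho$,
and $pr\le\tp(\gamma)$.

Next, $rp$ is the least upper bound of $p$ and $r$ in $[0,rP]$. Realize
$rP$ by $\rho\ll\alpha$, and let $\gamma\in\gen{\rho,\alpha}$ have type
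above $p$ and $r$. By Lemma~\ref{l: levels}(ii), $\rho\in\gen\gamma$.
Let $\delta\in\gen\gamma$ be a copy of $p$. Since $r\not\le p$, no
infinite element of $\gen\delta$ lies in the initial segment $\gen\rho$.
So $\rho\ll\delta$, and $rp\le\tp(\gamma)$. Thus both $pr$ and $rp$
satisfy $(*)$.

For the converse, observe that every upper bound of $pp$ and $r$ is
above $pr$ or above $rp$. Indeed, let $\alpha\ll\alpha'$ be copies of
$p$, and let $\rho$ be any copy of $r$. If $\rho$ exceeds all of
$\gen\alpha$, then $\alpha\ll\rho$ by Lemma~\ref{l: atoms}(i). Otherwise
$\rho$ is bounded by an element of $\gen\alpha$, and $\rho\ll\alpha'$.

Now let $t$ satisfy $(*)$. As $r$ is a weak $P$-point, $r\not\le pp$, so
we may take $P:=pp$. By the observation, $t\le pr$ or $t\le rp$. The
first part of the proof, with $P=p$, then gives $t=pr$ or $t=rp$.
\end{proof}

To tell the two products apart, we use infinite sums.

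\begin{lm}\label{l: orientation}
If there are infinitely many atoms, then the maps $(p,r)\mapsto pr$ and
$(p,r)\mapsto rp$, restricted to atoms $r\not\le p$, are definable in
$(\R,\le)$ without parameters.
\end{lm}

\begin{proof}
By Lemma~\ref{l: pair}, the set
$$
D_r:=\{qr:r\not\le q\}\cup\{rq:r\not\le q\}
$$
is uniformly definable from the atom $r$. The case $p=0$ is trivial, so
let $p\ne0$. It suffices to show that the condition
$$
[r,y]\subseteq D_r\quad\text{for every $y\in D_r$ with $y\ge t$}
$$
holds for $t=pr$ and fails for $t=rp$.

Let $y\in D_r$ and $y\ge pr$. By Lemma~\ref{l: bottom}(i), $y$ is not of
the form $rq$ with $r\not\le q$. So $y=qr$ with $r\not\le q$. By
Lemma~\ref{l: atoms}(ii), every type in $[r,qr]$ equals $q'r$ for some
$q'\le q$, and so belongs to $D_r$.

For $t=rp$, choose distinct atoms $r_n\ne r$, $n\in\omega$, and put
$$
P:=p\otimes\sum_{k\to r_0}r_0\cdots r_k,\qquad d:=\sum_{n\to r}r_n .
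$$
Then $P$ is above $p$ and all $r_n$, but not above $r$. So $y:=rP$
belongs to $D_r$, lies above $rp$, and $d\in[r,y]$. By
Lemma~\ref{l: bottom}(i), $d$ is not of the form $qr$ with $q\ne0$. If
$d=rq$ with $r\not\le q$, then Theorem~\ref{t: intervals}(b), applied to
$r$ and $[0,Pq]$, gives $q=r_n$ for almost all $n$, which is absurd.
Thus $d\notin D_r$.
\end{proof}

\begin{lm}\label{l: four}
Let $r,s$ be distinct atoms, neither of which is below $p$ or below $w$.
Then $prsw$ is the least among the upper bounds of $pr$ and $sw$ that
are not above $sr$. Consequently, if there are infinitely many atoms,
then the map $(p,r,s,w)\mapsto prsw$ on such quadruples is definable in
$(\R,\le)$ without parameters.
\end{lm}

\begin{proof}
Clearly $prsw$ is above $pr$ and $sw$. Realize it by a tensor quadruple.
By Lemma~\ref{l: levels}(ii), all copies of $r$ have level $2$ and all
copies of $s$ have level $3$. So $sr\not\le prsw$.

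Let $\tp(\gamma)$ be an upper bound of $pr$ and $sw$ that is not above
$sr$. In $\gen\gamma$, take $\alpha\ll\rho$ realizing $pr$ and
$\sigma\ll\beta$ realizing $sw$. We cannot have $\sigma\ll\rho$, so
$\rho\ll\sigma$ by Lemma~\ref{l: atoms}(iii). As $\rho$ and $\sigma$ are
infinite, $(\alpha,\rho,\sigma,\beta)$ is a tensor tuple. Hence
$prsw\le\tp(\gamma)$. The last assertion follows from
Lemma~\ref{l: orientation}.
\end{proof}

\begin{thm}[The Second Main Theorem]\label{t: second}
Assume that there are more than $\cc$ Ramsey ultrafilters. Then the
Rudin--Keisler order $(\R,\le)$ is rigid and biinterpretable with
$\mathcal A_3$. In particular, this holds under $\CH$ and under $\MA$.
\end{thm}

\begin{proof}
Call a pair $(r,s)$ \emph{admissible for $p$} iff $r$ and $s$ are
distinct atoms, neither of which is below $p$ or below $W$. By the
assumption, admissible pairs exist, and can be chosen outside any
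prescribed set of $\cc$ types. For an admissible pair, $prs$ is good.

Let $\pi$ be an automorphism of $(\R,\le)$ and $p$ a type. Choose
$(r,s)$ admissible for $p$ so that neither $\pi(r)$ nor $\pi(s)$ is
below $p$. Put
$$
P:=prs,\qquad Q:=\pi(p)\,\pi(r)\,\pi(s).
$$
By Lemma~\ref{l: four}, $\pi(Pw)=Q\,\pi(w)$ for all $w\in\LL$. The type
$\pi(s)$ is an atom, hence a weak $P$-point, and it is not below
$\pi(W)$. So Theorem~\ref{t: intervals}(b) applies both to $P$ and
$[0,W]$, and to $Q$ and $[0,\pi(W)]$. We get isomorphisms
$$
\LL^\omega/P\ \cong\ [P,PW]\ \cong\ [Q,\,Q\,\pi(W)]
\ \cong\ [0,\pi(W)]^\omega/Q\ \cong\ \LL^\omega/Q,
$$
where the second is $\pi$ and the last applies $\pi^{-1}$
coordinatewise. Their composition commutes with the diagonal embeddings.
By Lemma~\ref{l: decoding}(i),
$$
p\le P\le\pi(p)\,\pi(r)\,\pi(s).
$$
Two applications of Lemma~\ref{l: atoms}(ii) yield $p\le\pi(p)$. The
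same argument for $\pi^{-1}$ gives the reverse inequality. So $(\R,\le)$
is rigid.

Let $\mathcal G$ be the set of all $prs$ with $p\in\R$ and $(r,s)$
admissible for $p$. It is cofinal and consists of good types. By
Lemma~\ref{l: four}, both $\mathcal G$ and the map $(P,w)\mapsto Pw$ on
$\mathcal G\times\LL$ are definable from $W$. So
Lemma~\ref{l: third order} applies. For an ultrafilter $U$ and a type
$p$ we have
$$
U\le p\quad\text{iff}\quad
U\le prs\text{ for all $(r,s)$ admissible for $p$.}
$$
Indeed, for the implication from right to left, take $r,s$ not below $U$
and use Lemma~\ref{l: atoms}(ii) twice. Hence the relation $U\le p$, and
with it the map taking $U$ to its type, is definable with parameters.
Lemma~\ref{l: parameters} gives biinterpretability.

Finally, each of $\CH$ and $\MA$ implies that there are $2^{\cc}$ Ramsey
ultrafilters \cite{Blass70,Blass73}.
\end{proof}

\begin{cor}\label{c: order}
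Assume that there are more than $\cc$ Ramsey ultrafilters. Then the
theory of $(\R,\le)$ is recursively isomorphic to true third-order
arithmetic. The Fubini product and all the notions listed in
Corollary~\ref{c: monoid} are definable in $(\R,\le)$ without
parameters. Every relation on $\R$ of size at most $\cc$ is definable
with parameters.
\end{cor}

\begin{proof}
Use Theorem~\ref{t: second} and the proofs of Corollary~\ref{c: monoid}
and Lemma~\ref{l: parameters}.
\end{proof}

The hypothesis of Theorem~\ref{t: second} is itself a first-order
property of the order. This yields a further consequence in $\ZFC$.

\begin{cor}\label{c: CH}
There is a sentence $\psi$ in the language of partial orders such that
$\ZFC$ proves that $(\R,\le)\models\psi$ iff $\CH$ holds.
\end{cor}

\begin{proof}
$\CH$ is expressible in $\mathcal A_3$. The proof of
Theorem~\ref{t: second} translates it into a specific sentence about the
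order, and the translation is faithful whenever no type is above all
atoms. Let $\psi$ be the conjunction of this sentence with ``no type is
above all atoms''. Then $\psi$ implies $\CH$. Conversely, $\CH$ implies
the second conjunct, and therefore also the first.
\end{proof}

\section{Concluding remarks}\label{sec: conclusion}

Ramsey ultrafilters were used only in Section~\ref{sec: second}, to
recover products from the order. By Theorem~\ref{t: first}, it is a
theorem of $\ZFC$ that $(\R,\le)$ is rigid iff all its automorphisms
preserve the Fubini product, and that it is biinterpretable with
third-order arithmetic iff the product is definable in it without
parameters. Whether these statements are provable in $\ZFC$ remains
open.

Our definition of products tests a type against atoms with which it has
no common nonzero predecessor. It is consistent that the nonzero types
are downward directed \cite{BS}, and in such models a different method
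would be needed. There, we know that the theory of the order is
undecidable, but we have not determined its degree.

The same questions can be asked about the Comfort order and about the
Rudin--Keisler order restricted to $P$-points. Our arguments apply to
neither. They depend on the difference between $pq$ and $qp$, which the
Comfort order does not see, and on products, which leave the class of
$P$-points.

\end{document}
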